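\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Fl}{{\rm Fl}}
\DeclareMathOperator{\Pic}{Pic}

\title[Chevalley--Warning in the Grothendieck ring]
{Chevalley--Warning Fails in the Grothendieck Ring of Every Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the question of Brown and Schnetz over which fields a projective
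hypersurface of degree $d$ in $n>d$ variables has class $1$ modulo $\LL$ in the
Grothendieck ring of varieties. Huh excluded all fields of characteristic zero.
We exclude all fields of positive characteristic. Over finite fields there are
counter-examples of degree $3$, the smallest possible.

We also show that no condition $n>cd^{\alpha}$ with $\alpha<2$ restores the
congruence over any field of characteristic $p$. Over $\FF_q$ we find for every
odd prime $\ell\neq p$ a determinant of degree $3\ell-2$ in $\ell^2+2$ variables
such that $q^{\ell(\ell-1)/2}$ divides the number of points in the complement
whereas $\LL$ does not divide its class.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a form of degree $d$ in $n>d$ variables over a field $k$ and let
$X_F\subset\PP^{n-1}$ be its zero locus. For $k=\FF_q$ the theorem of Chevalley
and Warning, as sharpened by Ax in 1964, says that $|X_F(\FF_q)|\equiv1$ mod $q$.
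More precisely, the number of points in the complement of $X_F$ is divisible by
$q^{\lceil n/d\rceil-1}$ \cite{AX}, \cite{KATZ}. Counting points is a homomorphism
on the Grothendieck ring of varieties $K_0(\Var_k)$ which maps $\LL=[\A^1]$ to $q$.
In their work on graph hypersurfaces Brown and Schnetz asked for which fields $k$
one always has
\begin{equation}\label{cw}
[X_F]\equiv1\mod\LL,
\end{equation}
see Question 26 in \cite{BS}. Following \cite{HUH} we say that such a field has the
Chevalley--Warning property. A related question of Esnault is whether
Eq.\ (\ref{cw}) holds as soon as $X_F$ has a rational point (Question 3.7 in
\cite{BIL}).

Bilgin \cite{BIL} and Liao \cite{LIAO} confirmed Eq.\ (\ref{cw}) in a number of
cases. In 2012 Nguyen found counter-examples over certain non-closed $C_1$-fields of
characteristic zero \cite{NGU}. In 2013 Huh constructed a quartic threefold which
violates Eq.\ (\ref{cw}) over every field of characteristic zero \cite{HUH}. These
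results use the description of $K_0(\Var_k)/\LL$ by stable birational types
\cite{LL}, whose proof needs resolution of singularities and weak factorization. They
leave open all fields of positive characteristic, among them the finite fields from
which the question arose.

We settle the remaining cases: No field has the Chevalley--Warning property
(Cor.\ \ref{cor}). Over $\FF_q$ the congruence already fails for the cubics
\begin{eqnarray*}
zN_2(x_1,x_2)-t(t^2-z^2)&&\hbox{if $q$ is odd,}\\
N_3(x_1,x_2,x_3)-zt(t-z)&&\hbox{if $q$ is even,}
\end{eqnarray*}
where $N_\ell$ is the norm form of $\FF_{q^\ell}$ over $\FF_q$
(Thm.\ \ref{cubic}).

These cubics, like Huh's quartic, lie close to the boundary $n=d+1$. One may therefore
hope that Eq.\ (\ref{cw}) becomes true when $n/d$ is large, so that the theorem of Ax
provides many factors of $q$. Our main result is that this is false over every field
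of characteristic $p>0$. For each prime $\ell\geq5$ different from $p$ there is a
counter-example with
\begin{equation*}
d\leq4\ell+1,\qquad n\geq\ell^2+2
\end{equation*}
(Thms.\ \ref{main1} and \ref{main2}). This includes algebraically closed fields such
as $\bar\FF_p$.

The large examples come from reduced norms of cyclic algebras. The reduced norm of an
Azumaya algebra $\cA$ of degree $\ell$ over a variety $Y$ has degree $\ell$ in
$\ell^2$ variables. Nevertheless, for prime $\ell$ the class of its complement
$\cA^\times$ retains the Severi--Brauer scheme $S$ of $\cA$ (Prop.\ \ref{units}),
\begin{equation*}
[\cA^\times]\equiv[S]-[Y]\mod\LL.
\end{equation*}
We separate $[S]$ from $[Y]$ by torsion in $\ell$-adic cohomology. The invariants are
the classical ones of Manin \cite{MAN} and of Artin and Mumford \cite{AM}. They also
underlie \cite{NGU} and \cite{HUH}. In characteristic $p$ they extend to the
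Grothendieck ring by theorems of Bondarko \cite{BON} and Kelly \cite{KEL}. Resolution
of singularities is not assumed anywhere.

In Sect.\ \ref{outlook} we list the questions that our construction does not answer.

\section{The Chevalley--Warning Property}
\subsection{Definitions and a Basic Identity}

A variety is a separated scheme of finite type over $k$. The ring $K_0(\Var_k)$ is
generated by isomorphism classes of varieties, with the relation $[X]=[X']+[X-X']$ for
closed $X'\subset X$ and the product $[X][Y]=[X\times Y]$. An extension of $k$ induces
a ring homomorphism that preserves $\LL$. To disprove Eq.\ (\ref{cw}) for a given $F$
we may thus enlarge $k$.

\begin{lem}\label{fib}
Let $X\to Y$ be a morphism whose fiber over every point $y$ of the scheme $Y$ is
isomorphic to $V\times_k k(y)$ for a fixed variety $V$. Then $[X]=[V][Y]$.
\end{lem}
\begin{proof}
We may assume that $Y$ is reduced. The isomorphism over a generic point spreads out to
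a non-empty open subset. The claim follows by Noetherian induction.
\end{proof}

Let $\cA$ be an Azumaya algebra of degree $\ell$ on a variety $Y$. We identify $\cA$
with the total space of its vector bundle and write $\cA^\times$ for the open subset
of invertible elements. \'Etale locally $\cA={\rm End}(V)$ with $\dim V=\ell$. The
right ideals of ${\rm End}(V)$ are the spaces ${\rm Hom}(V,V')$ for $V'\subset V$, and
we call $\dim V'$ the rank of the ideal. For $I\subset\{1,\ldots,\ell-1\}$ let
$\Fl_I\to Y$ be the scheme of flags of right ideals whose ranks are the elements of
$I$. Thus $\Fl_\emptyset=Y$, and $S=\Fl_{\{1\}}$ is the Severi--Brauer scheme.

\begin{prop}\label{units}
If $\ell$ is prime then
\begin{equation}\label{eunits}
[\cA^\times]\equiv[S]-[Y]\mod\LL.
\end{equation}
\end{prop}
\begin{proof}
Let $s=\min(I\cup\{\ell\})$. Let $E_I\to\Fl_I$ be the vector bundle of rank $s\ell$
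whose fiber is the smallest ideal of the flag, with $E_\emptyset=\cA$. Let
$E_I^\circ\subset E_I$ be the open set of elements that generate this ideal. In
particular $E_\emptyset^\circ=\cA^\times$.

We stratify $E_I$ by the rank $r$ of an element $x$. For $r=s$ we obtain $E_I^\circ$
and for $r=0$ the zero section. For $0<r<s$ we append the ideal $x\cA$ to the flag.
This identifies the stratum with $E^\circ_{I\cup\{r\}}$, because the image of a matrix
of constant rank is a subbundle. Since $[E_I]=\LL^{s\ell}[\Fl_I]$ we find
\begin{equation*}
[E_I^\circ]\equiv-[\Fl_I]-\sum_{0<r<s}[E^\circ_{I\cup\{r\}}]\mod\LL,
\end{equation*}
and by iteration
\begin{equation}\label{alt}
[\cA^\times]\equiv-\sum_I(-1)^{|I|}[\Fl_I]\mod\LL.
\end{equation}

Now let $I\neq\emptyset$. Over the residue field of any point of $\Fl_I$ or of $S$ the
algebra has a proper non-zero right ideal. Its degree is prime, so it is a matrix
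algebra over this field. Hence Lemma \ref{fib} applies to both projections of
$\Fl_I\times_YS$. The fibers are $\PP^{\ell-1}$ and a split flag variety. Both have
class $1$ mod $\LL$ by the Bruhat decomposition. We conclude that
$[\Fl_I]\equiv[S]$ mod $\LL$. With $\sum_{I\neq\emptyset}(-1)^{|I|}=-1$,
Eq.\ (\ref{alt}) turns into Eq.\ (\ref{eunits}).
\end{proof}

\subsection{Methods}\label{methods}

From now on $k$ has characteristic $p>0$ and $\ell\neq p$ is a prime. In this
subsection $k$ is perfect. A bar denotes base change to an algebraic closure $\bar k$.

Let ${\rm Chow}$ be the category of effective Chow motives over $k$ with coefficients
in $\ZZ[1/p]$. Its objects are the direct summands of the motives $M(X)$ of smooth
projective varieties. Its Grothendieck group is formed with respect to direct sums. We
write $M\{1\}=M(1)[2]$ for the Lefschetz twist, so that
$M(X\times\PP^1)=M(X)\oplus M(X)\{1\}$. The next statement is the analogue in
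characteristic $p$ of a theorem of Gillet and Soul\'e \cite{GS}.

\begin{prop}[Bondarko, Kelly]\label{chow}
There is a group homomorphism $\chi:K_0(\Var_k)\to K_0({\rm Chow})$ with
$\chi([X])=[M(X)]$ for smooth projective $X$ and $\chi(\LL x)=\chi(x)\{1\}$ for all
$x$.
\end{prop}
\begin{proof}
Let $\mathcal D=DM^{\rm eff}_{\rm gm}(k,\ZZ[1/p])$. By Sect.\ 5.5 of \cite{KEL} every
variety $X$ has a motive with compact support $M^c(X)\in\mathcal D$. It equals $M(X)$
for smooth projective $X$, it satisfies $M^c(X\times\A^1)\cong M^c(X)\{1\}$, and for
closed $X'\subset X$ there is an exact triangle $M^c(X')\to M^c(X)\to M^c(X-X')$. This
defines a homomorphism to $K_0(\mathcal D)$. By Thm.\ 2.2.1 and Sect.\ 3.1 of
\cite{BON} the embedding ${\rm Chow}\subset\mathcal D$ induces an isomorphism on
$K_0$. It commutes with the twist.
\end{proof}

Torsion in cohomology now gives additive invariants. In characteristic zero this
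device was used by Ekedahl \cite{EKE}. For a finitely generated $\ZZ_\ell$-module
$\Lambda$ let ${\rm tl}(\Lambda)$ be the length of its torsion submodule.

\begin{cor}\label{measure}
Let $\gamma\in{\rm Gal}(\bar k/k)$. There are group homomorphisms
$\varphi_\gamma,\psi:K_0(\Var_k)\to\ZZ$ which vanish on the ideal generated by $\LL$
and which for smooth projective $X$ are given by
\begin{equation}
\varphi_\gamma(X)={\rm tl}\big(H^2(\bar X,\ZZ_\ell(1))/(\gamma-1)\big),\qquad
\psi(X)={\rm tl}\,H^3(\bar X,\ZZ_\ell).
\end{equation}
\end{cor}
\begin{proof}
Because $p$ is a unit in $\ZZ_\ell$, each $\ell$-adic cohomology group, with its Galois
action, is an additive functor on ${\rm Chow}$. So both formulas define homomorphisms
on $K_0({\rm Chow})$, which we compose with $\chi$.

It remains to see that they vanish on $M\{1\}$. Torsion submodules are additive and
$M$ is a summand of some $M(X)$, so we may take $M=M(X)$. The two modules in question
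are then $H^0(\bar X,\ZZ_\ell)/(\gamma-1)$ and $H^1(\bar X,\ZZ_\ell(-1))$. The first is
free on the $\gamma$-orbits of connected components. The second is torsion-free, as is
every first $\ell$-adic cohomology group.
\end{proof}

Next, we define the Severi--Brauer schemes to which we apply these invariants. Let
$b\in\FF_p(t)^\times$ and let $\Sigma\subset\PP^1_k$ be the set of its zeros and poles.
We call $b$ {\it admissible} if
\begin{enumerate}
\item $\bar\Sigma$ contains $0$, $\infty$, and at least one more point,
\item the order of $b$ at each point of $\bar\Sigma$ is $\pm1$ mod $\ell$,
\item each point of $\bar\Sigma$ has degree prime to $\ell$ over $\FF_p$.
\end{enumerate}
We fix an admissible $b$ and put $U=\PP^1-\Sigma$. Let $\Pi_b$ be the
$\ell\times\ell$ matrix given on the standard basis by
\begin{equation}\label{Pi}
\Pi_be_i=e_{i+1}\quad(0\leq i<\ell-1),\qquad\Pi_be_{\ell-1}=be_0.
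\end{equation}
We have $\Pi_b^\ell=b$. So the cyclic group $G=\langle\sigma\rangle$ of order $\ell$
acts on $U\times\PP^{\ell-1}$ with $\sigma$ acting by $\Pi_b$. We denote this
$G$-variety by $P(b)$.

We twist $P(b)$ by a connected \'etale $G$-cover $C'\to C$ in one of two settings. Each
setting comes with a homomorphism $\varphi$ from Cor.\ \ref{measure}.
\begin{enumerate}
\item[(I)] $C={\rm Spec}\,k$ and $C'={\rm Spec}\,K$ for a cyclic extension $K$ of
degree $\ell$. We take $\varphi=\varphi_\gamma$, where $\gamma$ generates
${\rm Gal}(K/k)$ and fixes $\bar\Sigma$ pointwise. By condition (3) a suitable power of
any lift of a generator will do.
\item[(II)] $k=\bar k$, $C'$ is an elliptic curve, $\sigma$ is the translation by a
point of order $\ell$, and $C=C'/G$. We take $\varphi=\psi$.
\end{enumerate}
The twist of a quasi-projective $G$-variety $X$ is $X^\tau=(C'\times X)/G$. It is
fibered over $C$ and pulls back to $C'\times X$. Twisting respects $G$-stable
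stratifications and maps smooth projective varieties to smooth projective varieties.
If $G$ acts trivially then $X^\tau=C\times X$. If $X$ is the disjoint union of the
$\ell$ translates of an open and closed subset $X_0$ then $X^\tau=C'\times X_0$.

Let $\sigma$ act on $U\times{\rm Mat}_\ell$ by conjugation with $\Pi_b$. Then
\begin{equation}\label{AS}
\cA=(U\times{\rm Mat}_\ell)^\tau,\qquad S=P(b)^\tau
\end{equation}
are an Azumaya algebra on $Y=C\times U$ and its Severi--Brauer scheme.

We call a class {\it negligible} if it lies in the subgroup generated by the multiples
of $\LL$ and by the varieties of dimension $\leq\dim C$. The class of such a variety is
a combination of smooth projective varieties of dimension $\leq\dim C$. These have no
$H^2$ in setting (I) and no $H^3$ in setting (II). Hence $\varphi$ vanishes on
negligible classes. For every locally closed $B\subset\PP^1$ and every $r\geq0$,
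\begin{equation}\label{negl}
[C\times B]\quad\hbox{and}\quad[C'\times B\times\GG_m^r]\quad\hbox{are negligible.}
\end{equation}

To evaluate $\varphi(S)$ we need a smooth compactification of $S$ with negligible
boundary. Regular models of Severi--Brauer varieties over a curve go back to Artin
\cite{ART}. We give a toric construction, as a quiver quotient in the sense of King
\cite{KING}, in which the action of $G$ is visible.

\begin{lem}\label{local}
There is a smooth $G$-variety $Q$ with a projective $G$-invariant morphism
$\beta:Q\to\A^1$ such that the following holds.
\begin{enumerate}
\item Over $\GG_m$ we have $Q=\GG_m\times\PP^{\ell-1}$ with $\sigma$ acting by
$\Pi_\beta$. A $\beta$-ample line bundle on $Q$ restricts to $\mathcal O(\ell)$.
\item The fiber $\beta^{-1}(0)$ is reduced. It has $\ell$ geometrically irreducible
components, which $G$ permutes transitively.
\item The fiber $\beta^{-1}(0)$ is stratified by split tori which are permuted by $G$.
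The only stratum that is stable under $G$ is a point.
\item The subset of $\GG_m\times\PP^{\ell-1}$ where no coordinate vanishes is
isomorphic to $\GG_m^\ell$ in such a way that $\sigma$ is the cyclic shift and $\beta$
is the product of the coordinates.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the wheel graph with rim vertices $i\in\ZZ/\ell$, an arrow $y_i$ from the hub
to $i$, and an arrow $a_i$ from $i$ to $i+1$. We use the arrows as coordinates on
$\A^{2\ell}$. The torus $T=\GG_m^\ell$ acts by
\begin{equation*}
y_i\mapsto\lambda_iy_i,\qquad a_i\mapsto\lambda_{i+1}\lambda_i^{-1}a_i,
\end{equation*}
and $\sigma$ acts by $(a_i,y_i)_i\mapsto(a_{i-1},y_{i-1})_i$. Let $Q$ be the geometric
invariant theory quotient by $T$ for the character $\theta=\prod_i\lambda_i$.

A monomial is a non-negative integral flow on the wheel. Its weight records the net
inflow at the rim vertices. So the ring of invariants is $k[\beta]$ with
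$\beta=\prod_ia_i$, and $Q$ is projective over $\A^1$. Likewise, a point is semistable
if and only if every rim vertex can be reached from the hub along non-zero arrows. This
means that the non-zero arrows contain a spanning tree which is directed away from the
hub.

The weights of the $\ell$ arrows of such a tree are a basis of the character lattice of
$T$. Setting these arrows to 1 shows that $T$ acts freely on the semistable locus and
that $Q$ is covered by charts $\A^\ell$, one for each tree. Hence $Q$ is smooth and
$\theta$ defines a $\beta$-ample line bundle. In each chart $\beta$ is a product of
distinct coordinates. The components of $\beta^{-1}(0)$ are the divisors $a_i=0$. This
proves (2).

The points with a prescribed set of vanishing arrows form a split torus, if there are
any. On $\beta^{-1}(0)$ some $a_i$ vanishes. If the set of vanishing arrows is
$G$-stable then all $a_i$ vanish. By semistability no $y_i$ does, and the stratum is a
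point. This proves (3).

For $\beta\neq0$ semistability means $y\neq0$. We normalize
$(a_0,\ldots,a_{\ell-1})=(1,\ldots,1,\beta)$, which leaves the scalars acting on $y$.
On the scalars $\theta$ has weight $\ell$. After applying $\sigma$ we restore the
normalization by $\lambda=(\beta,1,\ldots,1)$. The result is
$(\beta y_{\ell-1},y_0,\ldots,y_{\ell-2})=\Pi_\beta y$, which proves (1). For (4) we
normalize all $y_i$ to 1 instead.
\end{proof}

\begin{prop}\label{model}
There is a smooth projective $G$-variety $Z$ over $\PP^1$ whose restriction to $U$ is
$P(b)$ and whose fiber over each $v\in\Sigma$ is $v\times\beta^{-1}(0)$. On this fiber
$\sigma$ acts as $\sigma$ or as $\sigma^{-1}$ does on $Q$. The class $[Z^\tau]-[S]$ is
negligible.
\end{prop}
\begin{proof}
By admissibility we can write $b=c^{\epsilon}s^\ell$ with $\epsilon=\pm1$, a
uniformizer $c$ at $v$, and $s\in k(t)^\times$. Choose a neighborhood
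$U_v\subset U\cup\{v\}$ of $v$ such that $c:U_v\to\A^1$ is \'etale and $c,s$ are units
on $U_v-v$. The variety $Z_v=U_v\times_{\A^1}Q$ is smooth and it is projective over
$U_v$. We let $\sigma$ act on it through $\sigma^\epsilon$.

Over $U_v-v$ this is the action on $\PP^{\ell-1}$ by $\Pi_c^\epsilon$. Reversing the
order of the basis conjugates $\Pi_c^{-1}$ to $\Pi_{c^{-1}}$, and
${\rm diag}(1,s,\ldots,s^{\ell-1})$ conjugates $\Pi_b$ to $s\Pi_{c^\epsilon}$. Hence
$Z_v$ and $P(b)$ are $G$-isomorphic over $U_v-v$. We glue the $Z_v$ to $P(b)$, one at a
time. Because $\Pic(U_v-v)=0$ the line bundles of Lemma \ref{local} (1) can be glued to
$\mathcal O(\ell)$. We obtain a smooth variety $Z$ which is proper over $\PP^1$ and has
a relatively ample line bundle. So $Z$ is projective.

Because $\ell$ is prime, the strata of Lemma \ref{local} (3) other than the fixed point
form free $G$-orbits. The twist of the fiber over $v$ is therefore stratified by
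$C\times v$ and by varieties $C'\times v\times\GG_m^r$. It is negligible by
Eq.\ (\ref{negl}).
\end{proof}

\begin{lem}\label{pic}
The group $\Pic\bar Z$ is finitely generated. It contains an element $\delta$ with
\begin{equation}\label{delta}
(1+\sigma+\ldots+\sigma^{\ell-1})\delta=0,\qquad\delta\notin(\sigma-1)\Pic\bar Z.
\end{equation}
Every element of ${\rm Gal}(\bar k/k)$ that fixes $\bar\Sigma$ pointwise acts trivially
on $\Pic\bar Z$.
\end{lem}
\begin{proof}
Let $D_{v,i}$ be the components of the fiber over $v\in\bar\Sigma$. All fibers are
linearly equivalent, so the $D_{v,i}$ generate the group $\Gamma$ of classes of
vertical divisors. The generic fiber is $\PP^{\ell-1}$. Hence $\Pic\bar Z/\Gamma=\ZZ H$,
where $H$ is the closure of a coordinate hyperplane, and $G$ acts trivially on this
quotient. This proves the first and the last statement.

For a vertical divisor $D$ let $\nu(D)\in\FF_\ell^{\bar\Sigma}$ be the vector whose
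entry at $v$ is the sum of the coefficients of the $D_{v,i}$ in $D$. A rational function
with vertical divisor is constant on the generic fiber, so its divisor is a combination
of entire fibers. These have $\nu=0$ by Lemma \ref{local} (2). Thus $\nu$ is defined on
$\Gamma$.

The map $\nu$ vanishes on $(\sigma-1)\Gamma$. Therefore it sends the subgroup
$(\sigma-1)\Pic\bar Z\subset\Gamma$ to the span of the single vector
$\nu((\sigma-1)H)$. On the other hand, the vectors $\nu(D_{v,0}-D_{v',0})$ span a space
of dimension $|\bar\Sigma|-1\geq2$. So one of the classes $\delta=D_{v,0}-D_{v',0}$ is
not in $(\sigma-1)\Pic\bar Z$. The sum of its translates is a difference of two fibers,
which is zero in $\Pic\bar Z$.
\end{proof}

We arrive at the main statement of this subsection.

\begin{thm}\label{sb}
In both settings $\varphi(S)>0$.
\end{thm}
\begin{proof}
By Prop.\ \ref{model} we have $\varphi(S)=\varphi(Z^\tau)$, and $Z^\tau$ is smooth and
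projective. The variety $\bar Z$ is smooth, projective, and rational. It is therefore
simply connected (Exp.\ XI, Cor.\ 1.2 in \cite{SGA}) and its Brauer group has no
$\ell$-torsion (Sect.\ 7 in \cite{GRO}). With the Kummer sequence we obtain
\begin{equation*}
H^1(\bar Z,\ZZ_\ell)=0,\qquad
H^2(\bar Z,\ZZ_\ell(1))=\Lambda:=\Pic\bar Z\otimes\ZZ_\ell.
\end{equation*}
By Eq.\ (\ref{delta}) the class of $\delta$ in $\Pic\bar Z/(\sigma-1)$ has order
$\ell$. So it has order $\ell$ in $\Lambda/(\sigma-1)$ and it gives a non-zero element
of
\begin{equation*}
H^1(G,\Lambda)=\ker(1+\sigma+\ldots+\sigma^{\ell-1})/(\sigma-1)\Lambda.
\end{equation*}

In setting (I) the base change of $Z^\tau$ to $\bar k$ is $\bar Z$. The action of
$\gamma$ on its cohomology is the untwisted action composed with a generator of $G$.
The untwisted action on $\Lambda$ is trivial by Lemma \ref{pic}. Hence
$\varphi(Z^\tau)={\rm tl}(\Lambda/(\sigma-1))>0$.

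In setting (II) we use the Leray spectral sequence of $Z^\tau\to C$. The first direct
image vanishes. The second is the local system given by the $G$-module $\Lambda$ (Tate
twists can be ignored). Because $C$ is a curve we have $E_2^{ij}=0$ for $i>2$. It
follows that $H^1(C,\Lambda)$ is a submodule of $H^3(Z^\tau,\ZZ_\ell)$. Because $C'$ is
connected, inflation embeds the non-zero finite group $H^1(G,\Lambda)$ into
$H^1(C,\Lambda)$. Again $\varphi(Z^\tau)>0$.
\end{proof}

\subsection{Results}

The homomorphism $\varphi$ vanishes on $1$ and on all multiples of $\LL$. So a form $F$
violates Eq.\ (\ref{cw}) as soon as $\varphi$ is non-zero on $X_F$ or, equivalently, on
its complement. We begin with small examples over finite fields. Recall that $N_\ell$
is the norm form of $\FF_{q^\ell}$ over $\FF_q$.

\begin{thm}\label{cubic}
Let $k=\FF_q$ and
\begin{equation}
F=\left\{\begin{array}{ll}
zN_2(x_1,x_2)-t(t^2-z^2)&\hbox{if $q$ is odd,}\\
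N_3(x_1,x_2,x_3)-zt(t-z)&\hbox{if $q$ is even.}
\end{array}\right.
\end{equation}
Then $[X_F]\not\equiv1\mod\LL$.
\end{thm}
\begin{proof}
We use setting (I) with $\ell=2$, $b=t^3-t$ for odd $q$ and with $\ell=3$, $b=t^2-t$ for
even $q$. Both functions are admissible. The section $z=0$ of $X_F$ is a line or a cone.
It has class $1$ mod $\LL$.

The rest of $X_F$ is the affine variety $N_\ell(x)=b(t)$. It is the twist of the variety
$a_0\cdots a_{\ell-1}=b(t)$ on which $\sigma$ shifts the $a_i$. Over a zero of $b$ the
latter consists of the origin and of free $G$-orbits of coordinate tori. The twist of
this part is negligible by Eq.\ (\ref{negl}). By Lemma \ref{local} (4) the part over $U$
is the subset of $P(b)$ where no coordinate vanishes. Its complement in $P(b)$ consists
of free $G$-orbits of strata $U\times\GG_m^r$ and also has a negligible twist.
Altogether $\varphi(X_F)=\varphi(S)$, which is positive by Thm.\ \ref{sb}.
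\end{proof}

The degree cannot be lowered. A quadratic form over $\FF_q$ in $n\geq3$ variables has a
non-trivial zero, so it can be written as $x_1F_1+F_2$ with $F_1,F_2$ free of $x_1$. If
$F_1=0$ the quadric is a cone. Otherwise it is the union of $\A^{n-2}$ and the cone
$F_1=F_2=0$. In both cases its class is $1$ mod $\LL$.

Corollary \ref{measure} also gives smooth counter-examples.

\begin{ex}\label{smooth}
Let $q\equiv1\mod3$ and let $a\in\FF_q^\times$ be a non-cube. The smooth cubic surface
$X$ with equation $x_1^3+x_2^3+x_3^3+ax_4^3=0$ has $H^1(\FF_q,\Pic\bar X)=(\ZZ/3)^2$
(Prop.\ 1 in \cite{CKS}). This group is the torsion in the coinvariants of the Frobenius
$\gamma$ on $\Pic\bar X$. For $\ell=3$ we get $\varphi_\gamma(X)=2$, so
$[X]\not\equiv1\mod\LL$.
\end{ex}

Next, we turn to forms in many variables. Let $\ell$ be odd and
\begin{equation}
b=\frac{h(t)}{t},\qquad h(t)=\left\{\begin{array}{ll}
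t^2-1&\hbox{if }p\neq2,\\
t^2+t+1&\hbox{if }p=2.
\end{array}\right.
\end{equation}
This function has two simple zeros and two simple poles, all defined over $\FF_{p^2}$.
It is admissible.

We write down the reduced norm of the algebra $\cA$ in Eq.\ (\ref{AS}). For a function
$\xi$ on $C'$ put $\sigma\xi=\xi\circ\sigma^{-1}$ and
$\Delta(\xi)={\rm diag}(\xi,\sigma\xi,\ldots,\sigma^{\ell-1}\xi)$. Then
$\Delta(\xi)\circ\sigma=\Pi_b\Delta(\xi)\Pi_b^{-1}$, so that $\Delta(\xi)\Pi_b^j$ is a
section of $\cA$ wherever it is defined. Suppose that $\xi_1,\ldots,\xi_\ell$ are
rational functions on $C'$ with
\begin{equation}\label{w}
w=\det(\sigma^i\xi_s)_{i,s}\neq0.
\end{equation}
An $\ell$-cycle is even, hence $w$ is a function on $C$. Let $C^\circ\subset C$ be the
dense open set over which all $\xi_s$ are regular and $w$ does not vanish. Over
$C^\circ\times U$ the $\Delta(\xi_s)$ span the diagonal matrices, and the $\ell^2$
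sections $\Delta(\xi_s)\Pi_b^j$ with $0\leq j<\ell$ are a basis of $\cA$. In this basis
the reduced norm is
\begin{equation}\label{nrd}
\det\Big(\sum_{s=1}^\ell\sum_{j=0}^{\ell-1}x_{sj}\Delta(\xi_s)\Pi_b^j\Big)
=\sum_{i=0}^{\ell-1}R_i(x)\,b^i.
\end{equation}
The $R_i$ are forms of degree $\ell$ in $x$. Their coefficients are $G$-invariant and
are themselves forms of degree $\ell$ in the $\sigma^j\xi_s$.

By Eq.\ (\ref{Pi}) the matrix $\Pi_b^j$ maps $e_i$ to $e_{i+j}$ or to $be_{i+j-\ell}$.
In a term of the determinant the row indices and the column indices have the same sum.
So a monomial $x_{s_1j_1}\cdots x_{s_\ell j_\ell}$ comes with the power
$b^{(j_1+\ldots+j_\ell)/\ell}$. This explains the range of $i$ in Eq.\ (\ref{nrd}) and
shows that
\begin{equation}\label{ends}
R_0=\det\Delta\Big(\sum_sx_{s0}\xi_s\Big),\qquad
R_{\ell-1}=\det\Delta\Big(\sum_sx_{s,\ell-1}\xi_s\Big).
\end{equation}
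Each of these two forms involves only $\ell$ of the variables. We clear denominators and
define
\begin{equation}\label{f}
f=\sum_{i=0}^{\ell-1}R_i(x)\,h(t)^it^{\ell-1-i}.
\end{equation}

\begin{lem}\label{W}
Let $W\subset C^\circ\times\A^1\times\A^{\ell^2}$ be the open set $f\neq0$. In both
settings $\varphi(W)>0$.
\end{lem}
\begin{proof}
At a zero of $h$ the function $f$ is a non-zero multiple of $R_0$. At $t=0$ it is a
non-zero multiple of $R_{\ell-1}$. By Eq.\ (\ref{ends}) these parts of $W$ are products
with $\A^{\ell^2-\ell}$, so they do not contribute to $\varphi$.

The rest of $W$ is $\cA^\times$ restricted to $C^\circ\times U$. Let $S^\circ$ be the
corresponding part of $S$. Prop.\ \ref{units} gives
$\varphi(W)=\varphi(S^\circ)-\varphi(C^\circ\times U)$, and $C^\circ\times U$ is
negligible. In setting (I) we have $S^\circ=S$. In setting (II) the difference
$S-S^\circ$ consists of finitely many copies of $U\times\PP^{\ell-1}$, which are
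negligible. Hence $\varphi(W)=\varphi(S)>0$ by Thm.\ \ref{sb}.
\end{proof}

Now let $k$ be an arbitrary field of characteristic $p$ and let $k_0$ be the algebraic
closure of $\FF_p$ in $k$. We distinguish whether $k_0$ is finite or not.

\begin{thm}\label{main1}
Assume that $k_0=\FF_q$ and let $\ell\neq p$ be an odd prime. Define $f$ by
Eqs.\ (\ref{nrd}) and (\ref{f}) for a basis $\xi_1,\ldots,\xi_\ell$ of $\FF_{q^\ell}$
over $\FF_q$. Then the homogenization $F$ of $f$ is an absolutely irreducible form over
$\FF_q$ of degree $3\ell-2$ in $\ell^2+2$ variables, and in $K_0(\Var_k)$
\begin{equation}
[X_F]\not\equiv1\mod\LL.
\end{equation}
For every $e\geq1$ the number of $\FF_{q^e}$-points in the complement of $X_F$ is
divisible by $q^{e\ell(\ell-1)/2}$.
\end{thm}
\begin{proof}
We replace $k$ by its perfect closure, which does not change $k_0$. Then
$K=k\otimes_{\FF_q}\FF_{q^\ell}$ is a field and we are in setting (I). Equation
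(\ref{w}) holds because the extension is separable. The coefficients of $f$ are
$G$-invariant elements of $\FF_{q^\ell}$, so they lie in $\FF_q$.

The part of highest degree in $f$ is $t^{2\ell-2}R_{\ell-1}$, of degree $3\ell-2$. Let
$z$ be the homogenizing variable. The complement of $X_F$ is the union of $W$ and of the
set $z=0$, $tR_{\ell-1}\neq0$. On the latter we put $t=1$ and see that it is a product
with $\A^{\ell^2-\ell}$. Hence $\varphi(X_F)=-\varphi(W)\neq0$ by Lemma \ref{W}.

Over $\bar k(t)$ the polynomial $f$ is, up to a scalar and a linear substitution, the
generic determinant. So it is irreducible there. It has no factor in $\bar k[t]$
because it does not vanish identically for any value of $t$. Thus $f$ and $F$ are
absolutely irreducible.

Finally, the whole construction is defined over $\FF_q$. By Wedderburn's theorem
$\cA^\times$ has $|U(\FF_{q^e})|\cdot|{\rm GL}_\ell(\FF_{q^e})|$ points over
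$\FF_{q^e}$. This number is divisible by $q^{e\ell(\ell-1)/2}$. All other parts of the
complement are products with $\A^{\ell^2-\ell}$.
\end{proof}

\begin{thm}\label{main2}
Assume that $k_0$ is infinite and let $\ell\neq p$ be an odd prime. There is a form $F$
over $k_0$ of degree at most $4\ell+1$ in $\ell^2+4$ variables such that
$[X_F]\not\equiv1\mod\LL$ in $K_0(\Var_k)$.
\end{thm}
\begin{proof}
Choose $\FF_q\subset k_0$ with $q\geq\ell^2$. The interval $[-2\sqrt q,2\sqrt q]$
contains two integers that are congruent to $q+1$ mod $\ell$ and differ by $\ell$. One
of them, $a$, is prime to $p$. For such $a$ there is an elliptic curve $C'$ over $\FF_q$
with $q+1-a$ points (Thm.\ 4.1 in \cite{WAT}). Let $G\subset C'(\FF_q)$ be a subgroup of
order $\ell$ and let $g(u_1,u_2)=0$ be an affine Weierstrass equation of $C=C'/G$ over
$\FF_q$. We replace $k$ by $\bar k$ and are in setting (II).

Let $\xi_1,\ldots,\xi_\ell$ be a basis over $\FF_q$ of the functions on $C'$ with at
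most simple poles at the points of $G$ and no other poles. Let $c\in C'(k)$ with
$\ell c\neq0$. The divisors $G$ and $c+G$ have the same degree and their sums in $C'$
differ by $\ell c$. So they are not linearly equivalent, and no non-trivial combination
of the $\xi_s$ vanishes on $c+G$. This proves Eq.\ (\ref{w}).

The function $w$ and the coefficients of the $R_i$ are $G$-invariant forms of degree
$\ell$ in the $\sigma^j\xi_s$. Since $C'\to C$ is \'etale, they are functions on $C$
with a pole of order at most $\ell$ at the origin and no other pole. The coordinates
$u_1$ and $u_2$ have poles of order 2 and 3. Hence these functions are combinations of
the monomials $u_1^i$, $u_1^iu_2$ of degree at most $(\ell-1)/2$. In this way $wf$
becomes a polynomial over $\FF_q$ in the $\ell^2+3$ variables $u_1,u_2,t,x$, of degree
at most $(3\ell-2)+(\ell-1)=4\ell-3$.

The variety $W$ is the set $g=0$, $wf\neq0$ in $\A^{\ell^2+3}$. Therefore
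\begin{equation}
[W]=[\{wf\neq0\}]-[\{gwf\neq0\}].
\end{equation}
By Lemma \ref{W} one of the two polynomials $\tilde f\in\{wf,gwf\}$ has
$\varphi(\{\tilde f\neq0\})\neq0$. Let $F$ be $z$ times the homogenization of $\tilde f$
by a new variable $z$. Its degree is at most $4\ell+1$ and the complement of $X_F$ in
projective space is $\{\tilde f\neq0\}$. Hence $\varphi(X_F)\neq0$.
\end{proof}

\begin{cor}\label{cor}
No field has the Chevalley--Warning property. If $k$ has positive characteristic then for
all $c>0$ and $\alpha<2$ there is a form $F$ over $k$ of some degree $d$ in
$n>\max(d,cd^\alpha)$ variables such that $X_F$ has a rational point and no non-zero
integer multiple of $[X_F]-1$ is divisible by $\LL$.
\end{cor}
\begin{proof}
Characteristic zero is Thm.\ 3 in \cite{HUH}. In characteristic $p$ we apply
Thm.\ \ref{main1} or Thm.\ \ref{main2} with a large prime $\ell$. Then $d\leq4\ell+1$
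and $n\geq\ell^2+2$ satisfy the inequality. The form is defined over a finite field, so
it has a non-trivial zero by the classical Chevalley--Warning theorem. The statement on
multiples holds because $\varphi(X_F)$ is a non-zero integer.
\end{proof}

In particular, Esnault's question has a negative answer over every field of positive
characteristic.

\section{Outlook: More Variables}\label{outlook}

The exponent 2 in Cor.\ \ref{cor} comes from the determinant and we do not claim that it
is optimal. Over $\CC$ much more is known. Schreieder proved that a very general
hypersurface of dimension $r\geq3$ and degree at least $\log_2r+2$ is not stably rational
\cite{SCHR}. By \cite{LL} it violates Eq.\ (\ref{cw}). We do not know whether
exponentially many variables are possible over $\FF_q$ or $\bar\FF_p$, where one cannot
choose a very general hypersurface. Nor do we know whether for fixed $d\geq3$
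Eq.\ (\ref{cw}) holds over these fields once $n$ is large enough.

Our large examples are singular. It would be interesting to find smooth ones beyond the
surfaces of Ex.\ \ref{smooth}. The invariants of Cor.\ \ref{measure} cannot detect them,
since they vanish on smooth hypersurfaces of dimension at least 3 by the Lefschetz
hyperplane theorem.

\renewcommand\refname{References}
\begin{thebibliography}{99}
\bibitem{ART} M. Artin, {\it Left ideals in maximal orders}, in: Brauer groups in ring
theory and algebraic geometry, Lecture Notes in Math.\ 917, Springer (1982), 182--193.
\bibitem{AM} M. Artin, D. Mumford, {\it Some elementary examples of unirational
varieties which are not rational}, Proc.\ London Math.\ Soc.\ (3) 25 (1972), 75--95.
\bibitem{AX} J. Ax, {\it Zeroes of polynomials over finite fields}, Amer.\ J. Math.\ 86
(1964), 255--261.
\bibitem{BIL} E. Bilgin, {\it Classes of some hypersurfaces in the Grothendieck ring of
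varieties}, PhD thesis, Universit\"at Duisburg-Essen (2012).
\bibitem{BON} M.V. Bondarko, {\it $\ZZ[1/p]$-motivic resolution of singularities},
Compos.\ Math.\ 147 (2011), 1434--1446; numbering as in arXiv:1002.2651.
\bibitem{BS} F. Brown, O. Schnetz, {\it A K3 in $\phi^4$}, Duke Math.\ J. 161 (2012),
1817--1862.
\bibitem{CKS} J.-L. Colliot-Th\'el\`ene, D. Kanevsky, J.-J. Sansuc, {\it Arithm\'etique
des surfaces cubiques diagonales}, in: Diophantine approximation and transcendence
theory, Lecture Notes in Math.\ 1290, Springer (1987), 1--108.
\bibitem{EKE} T. Ekedahl, {\it The Grothendieck group of algebraic stacks},
arXiv:0903.3143.
\bibitem{GS} H. Gillet, C. Soul\'e, {\it Descent, motives and $K$-theory}, J. Reine
Angew.\ Math.\ 478 (1996), 127--176.
\bibitem{GRO} A. Grothendieck, {\it Le groupe de Brauer III}, in: Dix expos\'es sur la
cohomologie des sch\'emas, North-Holland (1968), 88--188.
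\bibitem{SGA} A. Grothendieck, {\it Rev\^etements \'etales et groupe fondamental
(SGA 1)}, Lecture Notes in Math.\ 224, Springer (1971).
\bibitem{HUH} J. Huh, {\it A counterexample to the geometric Chevalley-Warning
conjecture}, arXiv:1307.7765.
\bibitem{KATZ} N.M. Katz, {\it On a theorem of Ax}, Amer.\ J. Math.\ 93 (1971),
485--499.
\bibitem{KEL} S. Kelly, {\it Triangulated categories of motives in positive
characteristic}, PhD thesis, arXiv:1305.5349 (numbering as in this version); published
as {\it Voevodsky motives and $l$dh-descent}, Ast\'erisque 391 (2017).
\bibitem{KING} A.D. King, {\it Moduli of representations of finite dimensional
algebras}, Quart.\ J. Math.\ Oxford (2) 45 (1994), 515--530.
\bibitem{LL} M. Larsen, V.A. Lunts, {\it Motivic measures and stable birational
geometry}, Mosc.\ Math.\ J. 3 (2003), 85--95.
\bibitem{LIAO} X. Liao, {\it Stable birational equivalence and geometric
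Chevalley-Warning}, arXiv:1110.2554.
\bibitem{MAN} Yu.I. Manin, {\it Cubic forms: algebra, geometry, arithmetic}, 2nd ed.,
North-Holland (1986).
\bibitem{NGU} L.D.T. Nguyen, {\it Unramified cohomology, $\A^1$-connectedness, and the
Chevalley-Warning problem in Grothendieck ring}, C. R. Acad.\ Sci.\ Paris, Ser.\ I 350
(2012), 613--615.
\bibitem{SCHR} S. Schreieder, {\it Stably irrational hypersurfaces of small slopes},
J. Amer.\ Math.\ Soc.\ 32 (2019), 1171--1199.
\bibitem{WAT} W.C. Waterhouse, {\it Abelian varieties over finite fields}, Ann.\ Sci.\
\'Ecole Norm.\ Sup.\ (4) 2 (1969), 521--560.
\end{thebibliography}
\end{document}
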